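# Stable Traveling Vortex Pairs of Every Charge in Symmetric 2D Quantum Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the symmetric two-dimensional quantum droplet equation has infinitely many families of stable traveling bubbles. For every integer $l\ge2$ and every sufficiently large momentum, there are traveling vortex–antivortex pairs of charges $\pm l$. They minimize the energy locally at fixed momentum and form an orbitally stable set, although they are not global minimizers. Such pairs had been found numerically and were regarded as ultimately unstable. The main step is a proof that the radial vortex of any charge is a nondegenerate local minimum of the energy, in contrast with the Gross–Pitaevskii case. We also obtain the energy and velocity of each family at large momentum.

## I. Introduction

A planar superfluid carries localized waves that travel without change of shape. Jones and Roberts [1] computed them for the Gross–Pitaevskii (GP) equation, where they range from slow vortex pairs to nearly sonic rarefaction pulses. GP waves are now known to exist at every subsonic speed [2], and there are also waves made of many unit vortices [3]. For general nonnegative potentials, Chiron and Mariş [4] proved that the *global* minimizers of the energy at fixed momentum form an orbitally stable set. The slow GP pair of charges $\pm1$ is analyzed further in [5]. GP vortices of higher charge, on the other hand, are saddle points of the energy [6,7].

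Quantum droplets [8] are self-bound liquids, and their surface tension can hold a multiply charged core together. There is numerical evidence of this for finite droplets [9] and for the related cubic–quintic equation [10,11]. Paredes, Guerra-Carmenate, Salgueiro, Tommasini and Michinel [12] computed the traveling bubbles of the infinite droplet. They found one stable family, which ends in a pair of charges $\pm1$, in agreement with [4]. They also computed pairs of higher charge. These propagated for long times when the cores were far apart, but they are not global minimizers and were classified as ultimately unstable.

We show that the stable family of [12] is the first of an infinite sequence. Our results are the following.

- In Section III we prove that, for every $l\ge2$, the second variation of the energy at the vortex of charge $l$ is nonnegative and vanishes only on translations and phase rotations.
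- In Section IV we construct traveling pairs of charges $\pm l$ at every large momentum. We prove their orbital stability for all times, with no symmetry imposed on the perturbations, and we determine their dispersion relation.

To our knowledge, these are the first traveling waves with multiply charged cores to be proved stable for a planar nonlinear Schrödinger equation on a uniform background. Section II fixes the setting and states the theorem. Section V discusses its scope.

## II. Mathematical model

In the units of [12], the equation of Petrov and Astrakharchik [8] is
$$i\partial_t\Psi=-\Delta\Psi+|\Psi|^2\ln(|\Psi|^2)\Psi. \tag{1}$$
The bulk of a large droplet has amplitude $\psi_{cr}=e^{-1/4}$ and chemical potential $\mu_{cr}=-1/(2\sqrt e)$. Setting $\Psi=\psi_{cr}e^{-i\mu_{cr}t}u(\lambda^2t,\lambda x)$ with $\lambda^2=-\mu_{cr}$ gives
$$i\partial_tu=-\Delta u+F(|u|^2)u,\qquad F(\rho)=2\rho\ln\rho+1-\rho. \tag{2}$$
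A wave traveling with speed $c$ along $x_1$ solves
$$ic\,\partial_1u=\Delta u-F(|u|^2)u. \tag{3}$$
We have $F=W'$, where
$$W(\rho)=\rho H(\rho),\qquad H(\rho)=\rho\ln\rho+1-\rho .$$
The potential $W$ is nonnegative and vanishes both at $\rho=1$ and at $\rho=0$.

We write $\langle v,w\rangle=\operatorname{Re}(\bar vw)$, $j(u)=\langle iu,\nabla u\rangle$ and $e(u)=|\nabla u|^2+W(|u|^2)$. Discs are denoted by $B_R(x)$, and $B_R=B_R(0)$. Let
$$G(u;\Omega)=\int_\Omega|\nabla u|^2+(1-|u|)^2,\qquad G(u)=G(u;\mathbb R^2).$$
As in [4], the energy space is $\mathcal E=\{u\in H^1_{loc}:G(u)<\infty\}$, with the semi-distance
$$d_{\mathcal E}(u,v)=\|\nabla u-\nabla v\|_2+\||u|-|v|\|_2 .$$
The energy is $E(u)=\int e(u)$. The momentum is defined by discarding a gradient from the current, following [4,13]. We need a quantitative form of this construction.

**Lemma 1.** *For $u\in\mathcal E$ one can write $j(u)=J+\nabla\varphi$ with $J\in L^1$ and $\nabla\varphi\in L^2$. If $G(u)$ is below an absolute constant, there is a choice $J=J(u)$ such that*
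$$\|J\|_1+\|\nabla\varphi\|_2^2\le CG(u),\qquad \int_{|x|>R+1}|J|\le CG(u;\{|x|>R\}),$$
*and $\int_{B_R}J(u)$ is continuous under weak convergence in $H^1_{loc}$.*

*Proof.* Let $\hat u$ be the convolution of $u$ with a mollifier supported in $B_1$. By the Poincaré inequality,
$$|\nabla\hat u(x)|^2+(1-|\hat u(x)|)^2\le CG(u;B_1(x)),\qquad \int_\Omega|u-\hat u|^2\le CG(u;\Omega+B_1).$$
If $G(u)$ is small, then $\hat u=|\hat u|e^{i\omega}$ with $|\hat u|\ge1/2$. Put $\eta=e^{-i\omega}u-1$. Then
$$j(u)=\nabla(\omega+\operatorname{Im}\eta)+J,\qquad J=(2\operatorname{Re}\eta+|\eta|^2)\nabla\omega+j(\eta).$$
The bounds follow from $|\eta|\le|u-\hat u|+|1-|\hat u||$ and $|\nabla\eta|\le|\nabla u|+(1+|\eta|)|\nabla\omega|$. The continuity follows from Rellich's theorem.

For general $u\in\mathcal E$, we have $|\hat u|\to1$ at infinity, and $\hat u$ has degree zero there because $\nabla\hat u\in L^2$. So $\omega$ exists outside a disc, and the same formulas apply to a smooth extension of it. ∎

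Let $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty$ equals $1$ near the origin. The momentum is
$$P(u)=\int J_1=\lim_{n\to\infty}\int\chi_nx_2\operatorname{curl}j(u),\qquad \operatorname{curl}j(u)=2\langle i\partial_1u,\partial_2u\rangle. \tag{4}$$
The second expression shows that $P$ does not depend on the choice of $J$. The energy, momentum and velocity in the units of (1) are $E_\Psi=e^{-1/2}E$, $p_\Psi=e^{-1/2}P/\lambda$ and $U=\lambda c$.

For the dynamics we use Theorem 1.3 and the global existence theorem of [14]. Suppose that $F\in C([0,\infty))\cap C^1((0,\infty))$, $F(1)=0$, $F'(1)>0$, $W\ge0$, and $|F|+\rho|F'|$ is polynomially bounded. Then every $u(0)\in\mathcal E$ generates a unique global solution in $\mathcal E$, with $u-u(0)\in C(\mathbb R;H^1)$ and constant energy. These hypotheses hold for (2).

The momentum is conserved too. For a smooth, compactly supported, divergence-free field $\xi$, mollifying (2) gives the usual identity
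$$\frac d{dt}\int\xi\cdot j(u)=2\sum_{i,k}\int\partial_k\xi_i\,\langle\partial_iu,\partial_ku\rangle .$$
For $\xi=(\partial_2,-\partial_1)(\chi_nx_2)$ the right side is $O(1/n)$, while $\int\xi\cdot j\to P$.

Let $V=f(r)e^{il\theta}$ be the stationary vortex constructed in Section III A, and let
$$\gamma_l=\lim_{R\to\infty}\Big(\int_{B_R}e(V)-2\pi l^2\ln R\Big).$$

**Theorem.** *For every integer $l\ge2$ there is $p_l$ with the following property. For every $p\ge p_l$ there is a nonempty set $\mathcal S_{l,p}\subset\mathcal E$ of local minimizers of $E$ under the constraint $P=p$. It is invariant under translations and phase rotations, and compact modulo translations. Moreover:*

1. *Each $u\in\mathcal S_{l,p}$ solves (3) for some $c>0$.*
2. *$\mathcal S_{l,p}$ is orbitally stable. That is, for each $\varepsilon>0$ there is $\varepsilon'>0$ such that $d_{\mathcal E}(u(0),\mathcal S_{l,p})<\varepsilon'$ implies $d_{\mathcal E}(u(t),\mathcal S_{l,p})<\varepsilon$ for all $t\in\mathbb R$.*
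3. *Each $u\in\mathcal S_{l,p}$ has winding numbers $\pm l$ around two unit discs $B_1(z_\pm)$ and no zeros outside them. As $p\to\infty$, uniformly on $\mathcal S_{l,p}$,*
$$\sup_x\big||u(x)|-f(|x-z_+|)f(|x-z_-|)\big|\to0,\qquad z_+-z_-=\frac p{2\pi l}\big((0,1)+o(1)\big),$$
$$E(u)=4\pi l^2\ln\frac p{2\pi l}+2\gamma_l+o(1),\qquad cp\to4\pi l^2 .$$

From now on $l\ge2$ is fixed, and constants may depend on it.

## III. Vortices with higher topological charge

We use some elementary properties of the potential. For $0\le\rho\le1$ and $y=1-\rho$,
$$H=\sum_{n\ge2}\frac{y^n}{n(n-1)},\qquad \frac{y^2}2\le H\le y^2,\qquad \int_0^1H\,d\rho=\frac14,\qquad\int_0^1\sqrt H\,d\rho<0.43. \tag{5}$$
The last bound follows from $(\int\sqrt H)^2\le\int y\cdot\int H/y=1-\pi^2/12$. The function $F$ is strictly convex, with $F'(1)=1$, and $F'>0$ exactly when $\rho>e^{-1/2}$. It is positive on $[0,\rho_F)$ and negative on $(\rho_F,1)$, where $1/4<\rho_F<1/3$.

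### A. The radial profile

The profile solves
$$f''+\frac{f'}r-\frac{l^2}{r^2}f=F(f^2)f,\qquad f\sim\beta r^l\quad(r\to0). \tag{6}$$
Multiplying by $r^2f'$ and integrating gives a local virial identity:
$$(rf')^2=l^2(f^2-M)+r^2W(f^2),\qquad M(r)=\frac2{l^2}\int_0^rW(f^2)\,r\,dr. \tag{7}$$

**Lemma 2.** *There is a solution of (6) with $0<f<1$, $f'>0$ and $M(\infty)=1$. At infinity, $1-f$ and $f'$ are $o(1/r)$. Also $1-f,\ f',\ f''\in L^2(r\,dr)$.*

*Proof.* We shoot in $\beta>0$. Let $S_+$ be the set of $\beta$ for which $f$ reaches $1$ with $f'>0$ before that point. Let $S_-$ be the set for which $f'$ vanishes before $f$ reaches $1$.

These sets are disjoint. They are open because the crossings are transversal. Indeed, $f=1$ and $f'=0$ would give $f''>0$, while $f'=f''=0$ would give $f'''=-2l^2f/r^3<0$. Neither is compatible with $f'>0$ just before. Large $\beta$ belong to $S_+$, since $f(\beta^{-1/l}r)\to r^l$.

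For $\beta\in S_+$, (7) shows that $M<1$ and $f'^2\le1+l^2/r^2$ until $f$ reaches $1$. If $f^2=1/2$ at a radius $r_*\ge1$, the passage from $f^2=1/2$ to $f^2=3/4$ therefore contributes at least a constant times $r_*$ to $M$. So $r_*$ is bounded on $S_+$, and $\beta_*=\inf S_+$ is positive.

The value $\beta_*$ belongs to neither set. Its solution is increasing and stays below $1$, and it has $M\le1$ by continuous dependence. Hence $f\to1$. Since $W(f^2)$ is eventually decreasing and $M$ is bounded, $r^2W\to0$. By (7), $(rf')^2\to l^2(1-M(\infty))$, and this limit vanishes because $f$ is bounded. The $L^2$ statements follow from $M\le1$, from $\int f'^2r\,dr=\int rf'\,df$, and from (6). ∎

We fix such a profile. Lemma 2 also shows that the limit $\gamma_l$ exists.

### B. Bounds on the profile

A dot denotes $d/ds$, where $s=\ln r$. Put $\rho=f^2$, $y=1-\rho$ and
$$q=\frac{rf'}f,\quad \alpha=\frac{q^2}{l^2},\quad \tau=\frac M\rho-1,\quad \Phi=-\frac{r^2F}{l^2},$$
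$$B=\frac{l^2\rho}{r^2},\qquad A=f'^2=\alpha B,\qquad K=2qB .$$
Equations (6) and (7) give
$$\dot\rho=2q\rho,\qquad \dot A=K-2A+\dot W,\qquad \dot B=K-2B,\qquad\dot W=-\Phi K, \tag{8}$$
$$W-A=\tau B,\qquad r^2H=q^2+l^2\tau, \tag{9}$$
$$\dot q=l^2(1-\Phi)-q^2=l^2(1+\tau)+r^2\rho\ln\rho,\qquad \dot\tau=2(\alpha+\tau)-2q(1+\tau). \tag{10}$$
At the origin $q\to l$ and $\tau\to-1$. At infinity $q\to0$.

**Lemma 3.**

*(a) There is $s_l$ such that $q>l$ for $s<s_l$ and $q<l$ for $s>s_l$. Moreover $\rho(s_l)>\rho_F$.*

*(b) Everywhere $q<3l^2$ and $-1<\tau<3$.*

*(c) At any point where $\tau\ge\alpha$, that is $W\ge2A$, we have $\tau<3/7$ and $\Phi>1$. At such a point, $y\ge1/(2l^2+1)$ implies $\Phi>3/2$, and $\Phi<2$ implies $q^2<3/8$.*

*Proof.* (a) The function $(q-l)fr^l$ starts from zero, has $s$-derivative $Ffr^{l+2}$, and is eventually negative. It increases until $\rho=\rho_F$ and decreases afterwards.

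(b) Consider first a point with $\tau\le0$ and $q>l^2$, and go back to the last point where $q=l^2$. In between $\tau\le0$, because $\dot\tau>0$ whenever $\tau=0$ and $q>l^2$. On that interval (10) gives $\dot q\le l^2$ and $\dot\tau\ge2(q-l^2)$. So $l^2\tau-(q-l^2)^2$ is nondecreasing. Since $\tau>-1$, it follows that $q<l^2+l$.

Where $\tau\ge0$, (9) gives $q\le r\sqrt H\le ry$, and therefore
$$\frac{dM}{d\rho}=\frac{r^2H}{l^2q}\ge\frac{ry}{\sqrt2\,l^2}.$$
Suppose that $\tau\ge0$ at a point $r_1$ where $\nu=r_1y_1/(2\sqrt2\,l^2)>1$. Integrating forward, for as long as $M\ge\rho$, we get $M-\rho\ge(\nu-1)(y_1-y)$. This persists up to $\rho=1$ and contradicts $M(\infty)=1$. Hence $q\le2\sqrt2\,l^2$ wherever $\tau\ge0$.

If $\rho\ge1/4$, then $\tau<3$ because $M<1$. If $\rho<1/4$, then $l<q<3l^2$, and at $\tau=3$ we would have $\dot\tau/2=3-q(4-q/l^2)<0$. So $\tau$ cannot reach $3$.

(c) Let $\rho_0$ be the density at the last zero of $\tau$ before the given point. By (8), $d(W-A)/d\rho=(q-l^2)/r^2$. Thus
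$$\frac W2\le W-A=\frac{l^2}{r^2}(M-\rho)\le\int_{\rho_0}^\rho\Big(\frac{\sqrt H}r-\frac{l^2}{r^2}\Big)d\rho', \tag{11}$$
where $H$ and $r$ in the integrand are evaluated at $\rho'$.

The integrand is at most $H/(4l^2)\le H/16$, so $8\rho H\le\min(\rho,1/4)$. The bound $H\le1/8$ forces $\rho>1/2$. In that range $W$ decreases, and $W\le1/32<W(0.7)$. Hence $\rho>0.7$ and $\tau<y/\rho<3/7$.

Next we show that $\hat r=r/l^2$ exceeds $2$. Suppose not. The integrand of (11) is increasing in $r$ for $r\le2l^2$, so
$$0<M-\rho\le\int_{\rho_0}^\rho(\hat r\sqrt H-1)\,d\rho' .$$
This integrand decreases with $\rho'$, so it is positive on $(0,\rho_0)$. Extending the integral to $0$ and using (5) gives $M<0.43\,\hat r$. On the other hand, the first inequality of (11) gives $M-\rho\ge\rho\hat r^2y^2$. Since $\hat r\le2<1/y$,
$$\frac M{\hat r}\ge\rho\Big(\frac1{\hat r}+\hat ry^2\Big)\ge\frac{\rho(1+4y^2)}2\ge\frac{1-y+2.8y^2}2>0.45 .$$
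This is a contradiction. Therefore $r>2l^2$ and $\Phi>4l^2|F|$.

For $0<y<0.3$, the functions $|F|$ and $H/y^2$ increase with $y$, and $|F|/y$ decreases. At $y=1/9$ we have $|F|/y=16\ln(9/8)-1>0.88$. So $y\ge1/(2l^2+1)$ implies
$$\Phi>0.88\,\frac{4l^2}{2l^2+1}>\frac32 .$$
If $\Phi<2$, then $|F|<1/8<|F(0.85)|$, so $y<0.15$. Using $W\ge2A$ and $\ln0.85\approx-0.162519$, we find
$$2q^2\le r^2H=\frac{l^4\Phi^2H}{r^2F^2}<\frac{H(0.85)}{F(0.85)^2}<\frac34 .$$

It remains to prove $\Phi>1$. We have $\frac d{ds}(rf')=l^2(1-\Phi)f$ and, for $\rho>\rho_F$,
$$\dot\Phi=2\Phi(1-N),\qquad N=rf'\,\frac{fF'}{|F|}.$$
Suppose that $\Phi=1$ and $N\ge1$ somewhere. Then $F'>0$, and $fF'/|F|$ has positive derivative from there on. Hence $\dot N>0$ whenever $\Phi\le1$, and $\dot\Phi<0$ whenever $N>1$. Both conditions persist, so $rf'$ never decreases again, contrary to Lemma 2.

Thus $\dot\Phi>0$ whenever $\Phi=1$. If $\Phi\le1$ at the given point, then $\Phi\le1$ at all earlier points, and
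$$q\ge rf'\ge(rf')|_{\rho=1/4}>l/2\ge1 .$$
This contradicts $q^2<3/8$. ∎

### C. The second variation

For $\epsilon$ compactly supported in $\mathbb R^2\setminus\{0\}$, the second variation at $V$ is
$$Q(\epsilon)=\int|\nabla\epsilon|^2+F(\rho)|\epsilon|^2+2F'(\rho)\langle V,\epsilon\rangle^2 .$$
We separate angular modes and factor out the translation mode, as is done for the GP vortex in [6,15]. The perturbations $e^{il\theta}(g\cos m\theta-ih\sin m\theta)$ and $e^{il\theta}(g\sin m\theta+ih\cos m\theta)$, with $g,h$ real and radial, decouple. Up to positive factors they give
$$Q_m=\int\Big[\dot g^2+\dot h^2+(l^2+m^2+r^2F)(g^2+h^2)-4lm\,gh+2r^2\rho F'g^2\Big]ds,\qquad m\ge0 .$$
The pair $(f',lf/r)$ solves the linearized equations for $m=1$. Substitute $g=f'a$ and $h=(lf/r)b$, and put $k=m-1$. Then
$$Q_1=\int\big[A\dot a^2+B\dot b^2+K(a-b)^2\big]ds,\qquad Q_m=Q_1+k\int\big[(m+1)(g^2+h^2)-4lgh\big]ds. \tag{12}$$
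Integration by parts with (8) turns this into
$$Q_m=\int\big[A(\dot a+ka)^2+B(\dot b+kb)^2+mK(a-b)^2+k\dot Wa^2\big]ds. \tag{13}$$
Only the last term can be negative. To control it, subtract the total derivative $k\frac d{ds}(Xa^2+Yb^2)$, with functions $X,Y$ to be chosen, and minimize pointwise over $\dot a$ and $\dot b$:
$$Q_m\ge\int\Big[\Big(k^2X\big(2-\tfrac XA\big)+k(\dot W-\dot X)\Big)a^2+mK(a-b)^2+\Big(k^2Y\big(2-\tfrac YB\big)-k\dot Y\Big)b^2\Big]ds. \tag{14}$$

**Mode $m=0$.** Here $a$ and $b$ decouple. The $b$ part of (13) is $\int B(\dot b-b)^2$, whose integrand vanishes only for the phase mode $h\propto f$.

For the $a$ part, take $X=A+B(\tau-1)/2$ for $s<s_l$ and $X=A$ for $s>s_l$. By (8) and (9), the coefficient of $a^2$ in (14) is
$$B\Big(1-\frac{(\tau-1)^2}{4\alpha}\Big)\quad(s<s_l),\qquad B(2q-\alpha)\quad(s>s_l).$$
Both are positive by Lemma 3(a,b). At $s_l$ we have $\alpha=1$, so $\tau<1$ by Lemma 3(c). Hence $X$ jumps upward there, which adds a positive multiple of $a(s_l)^2$.

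**Mode $m=1$.** The integrand in (12) vanishes only when $a=b$ is constant. This is the translation mode.

**Modes $m\ge2l-1$.** Both integrands in (12) are nonnegative. They vanish together only if $a=b$ is constant and $g=h$. Since $q\not\equiv l$, this forces $g=h=0$.

**Modes $2\le m\le2l-2$.** These include the modes that split the vortex. We choose the locally Lipschitz functions
$$X=\min(W,2A),\qquad Y=\frac{l^2}{r^2}\min\Big(\frac M4,\ my\Big).$$
The integrand of (14) is $kB$ times
$$T=c_aa^2+\frac{2mq}k(a-b)^2+c_bb^2 .$$
By (8) and (9), almost everywhere,
$$c_a=\begin{cases}k(\alpha-\tau^2/\alpha)&\text{if }\tau<\alpha,\\ 4\alpha-2q(2-\Phi)&\text{if }\tau\ge\alpha,\end{cases}$$
$$c_b=\frac k{16}(1+\tau)(7-\tau)+\frac{1-\alpha}2\quad\text{if }M\le4my,\qquad c_b>2mq\quad\text{if }M>4my .$$
The last inequality uses $0<Y<B$ and $-\dot Y=mK+2Y$. Note also that $\tau>-\alpha$, because $W>0$. We check that $T$ is positive definite in each of three cases.

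*Case 1: $M>4my$.* By Lemma 3(c), $c_a>-2q$. So for $(a,b)\ne0$,
$$T>-2qa^2+\frac{2mq}k(a-b)^2+2mqb^2=\frac{2q}k(a-mb)^2 .$$

*Case 2: $M\le4my$ and $\tau<\alpha$.* Put $\alpha'=\alpha-\tau^2/\alpha$. By Lemma 3(b), $0<\alpha'<3q$ and
$$c_b+\frac{\alpha'}2\ge\frac{(1+\tau)(7-\tau)}{16}+\frac{1-|\tau|}2>0 .$$
Since $ka^2-\frac12b^2\ge-\frac k{2k-1}(a-b)^2$,
$$T\ge q\Big(\frac{2(k+1)}k-\frac{3k}{2k-1}\Big)(a-b)^2+\Big(c_b+\frac{\alpha'}2\Big)b^2 .$$
Both coefficients are positive for $k\ge1$.

*Case 3: $M\le4my$ and $\tau\ge\alpha$.* We have $4m\le8(l-1)\le2l^2$ and $M>\rho$, so $y>1/(2l^2+1)$. Lemma 3(c) gives $\Phi>3/2$ and $\alpha\le\tau<3/7$. If $\Phi\ge2$, both $c_a$ and $c_b$ are positive.

If $\Phi<2$, then $q<5/8$ and $\alpha<1/8$. Hence $c_a>-q$ and $c_b>7m/16$. The coefficient of $a^2$ in $T$ is positive, and minimizing over $a$ gives
$$T\ge m\Big(\frac7{16}-\frac{2q}{m+1}\Big)b^2\ge m\Big(\frac7{16}-\frac5{12}\Big)b^2 .$$
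This completes the check.

### D. Coercivity

Write $\epsilon=V\zeta$ with $\zeta=\zeta_1+i\zeta_2$. Equation (6) gives the product identity (cf. [15,16])
$$|\nabla\epsilon|^2+F(\rho)|\epsilon|^2=f^2|\nabla\zeta|^2+2lf^2\nabla\theta\cdot j(\zeta)+\operatorname{div}(|\zeta|^2f\nabla f). \tag{15}$$
For $R\ge2$ define
$$Q^R(\epsilon)=\int_{B_R}\big(|\nabla\epsilon|^2+F|\epsilon|^2+2F'\langle V,\epsilon\rangle^2\big)-\int_{\partial B_R}\frac{f'}f|\epsilon|^2,$$
$$\|\epsilon\|_{(R)}^2=\|\epsilon\|_{H^1(B_2)}^2+\int_{1<r<R}|\nabla\zeta|^2+\zeta_1^2 .$$

**Proposition 4.** *There are $c_1>0$ and $R_1$ such that $Q^R(\epsilon)\ge c_1\|\epsilon\|_{(R)}^2$ for all $R\ge R_1$ and all $\epsilon\in H^1(B_R)$ satisfying*
$$\int_{B_1}\langle\epsilon,iV\rangle=\int_{B_1}\langle\epsilon,\partial_1V\rangle=\int_{B_1}\langle\epsilon,\partial_2V\rangle=0. \tag{16}$$

*Proof.* By (15) and an integration by parts in $\theta$,
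$$Q^{R'}-Q^R=\int_{R<r<R'}f^2|\nabla\zeta|^2+\frac{4lf^2}{r^2}\zeta_1\partial_\theta\zeta_2+2f^4F'\zeta_1^2 .$$
Beyond some radius $R_0\ge2$, the integrand lies between $\frac12$ and $3$ times $|\nabla\zeta|^2+\zeta_1^2$. So for $R\ge R_0$ the form $Q^R$ is nondecreasing in $R$, and, uniformly in $R$,
$$Q^R(\epsilon)\ge C^{-1}\|\epsilon\|_{(R)}^2-C\|\epsilon\|_{L^2(B_{R_0})}^2. \tag{17}$$

The limit $Q^\infty$ is a bounded form on the space $\mathcal H=\{\|\epsilon\|_{(\infty)}<\infty\}$, and it extends $Q$. Functions compactly supported in $\mathbb R^2\setminus\{0\}$ are dense in $\mathcal H$, by truncation and logarithmic cutoffs at zero and infinity. By Fatou's lemma, the lower bounds of Section III C hold on $\mathcal H$. Hence $Q^\infty\ge0$, and it can vanish only on the real span of $iV$, $\partial_1V$ and $\partial_2V$.

Suppose the proposition fails. Then there are $R_n\to\infty$ and $\epsilon_n$ satisfying (16), with $\|\epsilon_n\|_{(R_n)}=1$ and $Q^{R_n}(\epsilon_n)\le1/n$. A subsequence converges weakly in $H^1_{loc}$ to some $\epsilon\in\mathcal H$, and $\epsilon\ne0$ by (17). Monotonicity and lower semicontinuity give $Q^R(\epsilon)\le0$ for all $R\ge R_0$. So $\epsilon$ lies in the above span and satisfies (16), which is impossible. ∎

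## IV. Stable traveling pairs

### A. Configurations with two cores

Let $z=(z_+,z_-)$ with $d=|z_+-z_-|\ge10$, and let $(r_\pm,\theta_\pm)$ be polar coordinates around $z_\pm$. Put
$$V_z=V(\cdot-z_+)\overline{V(\cdot-z_-)}=\varrho e^{i\Theta},\qquad \varrho=f(r_+)f(r_-),\qquad\Theta=l(\theta_+-\theta_-),$$
and $\Omega_R=\{r_+>R,\ r_->R\}$. Given $u\in\mathcal E$ and phases $\vartheta=(\vartheta_+,\vartheta_-)$, set
$$w=\frac u{V_z},\qquad u_+=e^{-i\vartheta_+}V\,w(\cdot+z_+),\qquad u_-=e^{i\vartheta_-}V\,\overline{w(\cdot+z_-)},\qquad\epsilon_\pm=u_\pm-V .$$
We measure the perturbation additively near the cores and multiplicatively away from them, in the spirit of [17]:
$$\mathcal D(u;z,\vartheta)^2=\sum_\pm\|\epsilon_\pm\|_{H^1(B_2)}^2+G(w;\Omega_1).$$
Two phases are needed because a relative phase between distant cores costs very little energy. We record three facts for small $\mathcal D$, with constants independent of $d$.

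First, the Poincaré inequality gives $\|\epsilon_\pm\|_{H^1(B_R)}\le C_R\mathcal D$ for $R<d/2$. Cutting off $w-e^{i\vartheta_\pm}$ on the annuli $1<r_\pm<2$ gives a function $\tilde w$ on the plane that equals $w$ on $\Omega_2$ and has $G(\tilde w)\le C\mathcal D^2$. By Lemma 1 and the Sobolev inequality,
$$j(\tilde w)=J+\nabla\varphi,\qquad\|J\|_1+\|\nabla\varphi\|_2^2\le C\mathcal D^2,\qquad\int(1-|\tilde w|)^4\le C\mathcal D^4. \tag{18}$$

Second, whenever the right side is small,
$$\mathcal D(u;z',\vartheta')\le C\big(\mathcal D(u;z,\vartheta)+|z-z'|+|\vartheta-\vartheta'|\big). \tag{19}$$
Near the cores this follows from $V\in C^2$. Away from them, $w$ is multiplied by $\Gamma=V_z/V_{z'}$. Both $\nabla\Gamma$ and $1-|\Gamma|$ are $O(|z-z'|)$ in $L^2\cap L^\infty(\Omega_{1/2})$, because $\nabla\ln f$, $\nabla^2\ln f$ and $\nabla^2\theta$ belong to $L^2\cap L^\infty$ away from the origin.

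Third, for large $d$ we can change $(z,\vartheta)$ by $O(\mathcal D)$ so that both $\epsilon_\pm$ satisfy (16). Indeed, the six integrals are $O(\mathcal D)$ and depend in a $C^1$ way on the six parameters. Up to signs, their Jacobian consists of two copies of the Gram matrix of $iV,\partial_1V,\partial_2V$ on $B_1$. The error in it is bounded by a constant times the sum of $\mathcal D$, $1/d$ and the change of parameters. The inverse function theorem therefore applies uniformly. We call the resulting parameters *adapted*.

### B. Energy and momentum

**Proposition 5.** *There are $\delta_0,c_0>0$ such that, if $\mathcal D\le\delta_0$,*
$$P(u)=2\pi l\,(z_+-z_-)_2+O(\sqrt{\ln d}). \tag{20}$$
*If the parameters are also adapted, then*
$$E(u)\ge4\pi l^2\ln d+2\gamma_l+c_0\mathcal D^2-o(1), \tag{21}$$
*where $o(1)\to0$ as $d\to\infty$, uniformly in $u$. Moreover $E(V_z)=4\pi l^2\ln d+2\gamma_l+o(1)$.*

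*Proof.* Write $j(u)=\nabla\Theta+j(\tilde w)+Z$. The field $Z$ is bounded in $L^1$ on the two discs $B_2(z_\pm)$, and on $\Omega_2$
$$Z=(|u|^2-1)\nabla\Theta+(\varrho^2-1)j(w).$$
Since $\operatorname{curl}\nabla\Theta=2\pi l(\delta_{z_+}-\delta_{z_-})$, (4) gives
$$P(u)=2\pi l\,(z_+-z_-)_2+\int J_1(\tilde w)+\int Z_1. \tag{22}$$
Then (20) follows from (18) and $\|\nabla\Theta\|_{L^2(\Omega_2)}^2=O(\ln d)$.

For the energy we split the plane at the radius $L=d^{1/4}$.

*The exterior.* On $\Omega_L$,
$$e(u)=e(\varrho w)+|\nabla\Theta|^2+(|u|^2-1)|\nabla\Theta|^2+2\varrho^2\nabla\Theta\cdot j(w).$$
By Lemma 2, $1-\varrho$ and $\nabla\varrho$ tend to zero in $L^2\cap L^\infty(\Omega_L)$. So $\varrho$ can be replaced by $1$ in the first and last terms, at a cost $o(1)$. Green's formula for $\ln(r_+/r_-)$ gives
$$\int_{\Omega_L}|\nabla\Theta|^2=4\pi l^2\ln(d/L)+o(1).$$
The third term contributes $O(1/L)$ by the Cauchy–Schwarz inequality.

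In the last term we insert (18). The part containing $J$ is $O(1/L)$. The field $l(1_{r_+>L}\nabla\theta_+-1_{r_->L}\nabla\theta_-)$ is square integrable and divergence free, hence orthogonal to $\nabla\varphi$. It differs from $1_{\Omega_L}\nabla\Theta$ by $O(L/d)$ in $L^2$. So the last term contributes $o(1)$.

*The two discs.* On $B_L(z_\pm)$, the factor coming from the other vortex has modulus $1+O(1/d)$ and gradient $O(1/d)$. Removing it changes the energy by $O(L^2/d)$. We have thus shown that
$$E(u)=4\pi l^2\ln d+2\gamma_l+\sum_\pm\int_{B_L}\big(e(u_\pm)-e(V)\big)+\int_{\Omega_L}e(w)+o(1). \tag{23}$$
This proves the formula for $E(V_z)$.

Fix a large $R\ge R_1$. On $B_R$ we expand $e(V+\epsilon_\pm)$ to second order. The remainder is $O_R(\mathcal D^3)$, since $u\mapsto W(|u|^2)$ is $C^3$ with polynomial growth. On $R<r<L$ we write $u_\pm=Vw_\pm$ and apply (15) to $\zeta=w_\pm$ and to $\zeta=1$. The boundary terms on $\partial B_R$ that are linear in $\epsilon_\pm$ cancel, and we obtain
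$$\begin{aligned}\int_{B_L}\big(e(u_\pm)-e(V)\big)={}&Q^R(\epsilon_\pm)+O_R(\mathcal D^3)+\int_{\partial B_L}ff'(|w_\pm|^2-1)\\&+\int_{R<r<L}\big(f^2|\nabla w_\pm|^2+2lf^2\nabla\theta\cdot j(w_\pm)+\mathcal W_\pm\big),\end{aligned}$$
where $\mathcal W_\pm=W(\rho|w_\pm|^2)-W(\rho)-\rho F(\rho)(|w_\pm|^2-1)$.

The integral over $\partial B_L$ is $O(L^{-1/2})$, by the trace inequality for $1-|w_\pm|$. The field $1_{R<r<L}f^2\nabla\theta$ is divergence free and bounded by $1/R$. By (18), the current term is therefore at most $C\mathcal D^2/R$ in absolute value. Finally, for $\rho$ close to $1$,
$$\mathcal W_\pm\ge(1-|w_\pm|)^2-C(1-|w_\pm|)^4. \tag{24}$$
This follows from Taylor's formula when $|w_\pm|$ is near $1$, and from $W\ge0$ otherwise. With $\rho=1$ it also bounds the potential part of $e(w)$.

We now use Proposition 4, (18), and $|1+\zeta|-1=\zeta_1+O(|\zeta|^2)$. The integrals in (23) add up to at least
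$$(c_2-C/R)\mathcal D^2-C_R\mathcal D^3-o(1),$$
with $c_2>0$ and $C$ independent of $R$. Choosing first $R$ and then $\delta_0$ proves (21). ∎

### C. Local minimizers at fixed momentum

Fix $\delta>0$ so small that adapting parameters with $\mathcal D<\delta$ leaves $\mathcal D\le\delta_0$. Define
$$\mathcal N=\{u\in\mathcal E:\mathcal D(u;z,\vartheta)<\delta\text{ for some }z,\vartheta\},\qquad I(p)=\inf\{E(u):u\in\mathcal N,\ P(u)=p\},$$
and let $\mathcal S_{l,p}$ be the set of minimizers. From here on, $o(1)$ refers to $p\to\infty$.

For $z_\pm=(0,\pm d/2)$, the momentum $P(V_z)$ is continuous in $d$ by (22). So it equals $p$ for some $d\sim p/(2\pi l)$. Conversely, if $u\in\mathcal N$ and $|P(u)-p|\le1$, then (20) gives $2\pi ld\ge(1-o(1))p$. Proposition 5 therefore yields
$$I(p)=4\pi l^2\ln\frac p{2\pi l}+2\gamma_l+o(1). \tag{25}$$
It also shows that configurations of nearly minimal energy lie deep inside $\mathcal N$. If $u\in\mathcal N$, $|P(u)-p|\le1$ and $E(u)\le I(p)+1/p$, then its adapted parameters satisfy
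$$\mathcal D=o(1),\qquad z_+-z_-=\frac p{2\pi l}\big((0,1)+o(1)\big). \tag{26}$$

**Proposition 6.** *Let $p$ be large. Suppose $u_n\in\mathcal N$, $P(u_n)\to p$ and $E(u_n)\to I(p)$. Then, after translations, a subsequence converges in $d_{\mathcal E}$ to an element of $\mathcal S_{l,p}$.*

*Proof.* The idea is that momentum carried off to infinity costs a fixed amount of energy per unit, whereas the pair absorbs momentum at almost no cost.

By (26), we may translate and extract so that the adapted parameters converge to some $(z,\vartheta)$. By (19), $\limsup_n\mathcal D(u_n;z,\vartheta)=o(1)$. After a further extraction, $u_n\rightharpoonup u$ in $H^1_{loc}$ with $\mathcal D(u;z,\vartheta)=o(1)$, and the limit
$$\Lambda=\lim_{R\to\infty}\lim_{n\to\infty}G(w_n;\{|x|>R\}),\qquad w_n=u_n/V_z,$$
exists along integer $R$. Note that $\Lambda=o(1)$.

Consider (22) for $u_n$. The integrals of $J$ and $Z$ over discs converge. The tails of $Z$ are small uniformly in $n$, because $\nabla\Theta$ and $1-\varrho$ tend to zero in $L^2\cap L^\infty(|x|>R)$ as $R\to\infty$. The tails of $J$ are controlled by Lemma 1. Hence
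$$\limsup_n|P(u_n)-P(u)|\le C\Lambda, \tag{27}$$
with $C$ independent of $p$.

Similarly, $\int_{|x|>R}(e(u_n)-e(w_n))\to0$ as $R\to\infty$, uniformly in $n$. By (24) and the Sobolev inequality outside a disc, $\int_{|x|>R}e(w_n)\ge\frac12G(w_n;\{|x|>R\})$. Lower semicontinuity on $B_R$ then gives
$$I(p)\ge E(u)+\Lambda/2. \tag{28}$$

Take a nonzero bump function $\chi_0\ge0$ supported in $B_1$, and put
$$\epsilon_0=ie^{i\vartheta_+}\overline{V(z_+-z_-)}\,(\chi_0\partial_1V)(\cdot-z_+).$$
On $B_1(z_+)$, the function $u$ is within $o(1)$ in $H^1$ of a stationary vortex. Consequently,
$$\begin{aligned}P(u+t\epsilon_0)-P(u)&=-2t\Big(\int\chi_0|\partial_1V|^2+o(1)\Big)+O(t^2),\\E(u+t\epsilon_0)-E(u)&=o(1)\,t+O(t^2).\end{aligned} \tag{29}$$
By (27), some $t=O(\Lambda)$ restores the momentum to $p$, and then $u+t\epsilon_0\in\mathcal N$. Thus $I(p)\le E(u)+o(1)\Lambda$. For large $p$, comparison with (28) forces $\Lambda=0$.

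It follows that $P(u)=p$ and $E(u)=I(p)$, and that $|u_n|-|u|\to0$ in $L^2$. Both parts of the energy are lower semicontinuous and their sum converges, so $\nabla u_n\to\nabla u$ in $L^2$. ∎

In particular, $\mathcal S_{l,p}$ is nonempty and compact modulo translations.

### D. Virial identity and velocity

Let $u\in\mathcal S_{l,p}$. Small compactly supported perturbations of $u$ remain in $\mathcal N$. By (29), the constraint is nondegenerate and its Lagrange multiplier $c$ is $o(1)$. So $u$ solves (3).

Elliptic estimates on unit discs bound $u$ in $C^2(\mathbb R^2)$, uniformly in $p$. Together with (26), this gives $|u|-\varrho\to0$ in $L^2\cap L^\infty$, and $u_\pm\to V$ uniformly on $B_2$. This proves the statements on the modulus, the zeros and the winding numbers.

Take the scalar product of (3) with $\chi_n\,x\cdot\nabla u$, integrate, and let $n\to\infty$. By (4) we obtain
$$cp=2\int W(|u|^2),$$
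which is the third virial identity of [12]. Since $M(\infty)=1$, each core has $\int_{\mathbb R^2}W(f^2)=\pi l^2$. Hence $cp\to4\pi l^2$. With (25) and (26), this proves parts 1 and 3 of the Theorem.

### E. Orbital stability

We follow the argument of Cazenave and Lions [18], adding the fact that the flow cannot leave $\mathcal N$.

Let $v\in\mathcal S_{l,p}$ and suppose that $d_{\mathcal E}(v_n,v)\to0$. Any local limit of $v_n$ has the form $v+v_*$, with $v_*$ constant and $|v+v_*|=|v|$. If $v_*\ne0$, then $v$ takes values in a line, and (4) gives $P(v)=0$, which is false. So $v_n\to v$ in $H^1_{loc}$.

For the parameters of $v$, it follows that $d_{\mathcal E}$-convergence also holds for the quotients by $V_z$ on $\Omega_1$. Hence $\mathcal D(v_n;z,\vartheta)\to\mathcal D(v;z,\vartheta)$, and $v_n\in\mathcal N$ for large $n$. This shows that $v$ is a local minimizer for $d_{\mathcal E}$. Moreover $E(v_n)\to I(p)$, and $P(v_n)\to p$ by (27) with $\Lambda=0$.

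Let $u_n(t)$ be the solution with datum $v_n$, for $n$ large, and let $\mathcal T=\{t:u_n(t)\in\mathcal N\}$. This set contains $0$. It is open, because $u_n(t)-v_n$ is continuous in $H^1$. By conservation of $E$ and $P$, (26) holds at every $t\in\mathcal T$.

To see that $\mathcal T$ is closed, let $t_i\in\mathcal T$ converge to $t$. The functions $1-|u_n(t_i)|$ converge in $L^2$, and their norms on the unit discs around the cores are bounded below. So the core positions stay bounded, and the parameters converge along a subsequence. By (19) and (26), $u_n(t)$ has $\mathcal D=o(1)<\delta$ for the limiting parameters. Therefore $\mathcal T=\mathbb R$.

Now suppose that part 2 of the Theorem fails. By compactness modulo translations, there are data $v_n\to v\in\mathcal S_{l,p}$ and times $t_n$ with $d_{\mathcal E}(u_n(t_n),\mathcal S_{l,p})\ge\varepsilon$. But $u_n(t_n)\in\mathcal N$, its momentum tends to $p$, and its energy tends to $I(p)$. This contradicts Proposition 6 and completes the proof of the Theorem. ∎

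## V. Conclusions

The symmetric two-dimensional quantum droplet has an orbitally stable family of traveling vortex pairs for every charge $l\ge2$, in addition to the family of global minimizers. By (25), the families have different energies at large momentum. So the number of distinct stable sets with a given momentum tends to infinity with that momentum. In the units of (1),
$$E_\Psi=\frac{4\pi l^2}{\sqrt e}\ln p_\Psi+\text{const}+o(1),\qquad Up_\Psi\to\frac{4\pi l^2}{\sqrt e}.$$
For $l=2$ the coefficient is $16\pi/\sqrt e\approx30.49$. It replaces the value $28.11$ obtained in [12] from an approximate core profile.

To leading order, a pair of charges $\pm l$ has $l^2$ times the energy of a unit pair with the same momentum. It nevertheless cannot decay under small perturbations, because splitting a core requires crossing the energy barrier in (21). Thus the instability attributed in [12] to pairs of higher charge does not occur once the cores are sufficiently far apart.

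Several questions remain open. The threshold $p_l$ is not explicit, and the Theorem does not cover the merged cores or the vortex arrays whose decay was observed in [12]. As in [4], stability is proved for a set of minimizers, and we have not shown that this set is a single orbit of the symmetry group. It would also be interesting to find the smallest momentum at which each family remains a local minimum.
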